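# Self-injective cellular algebras of polynomial growth: a proof without the classification of self-injective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Kase, Miyamoto and Wada classified the self-injective cellular algebras of polynomial growth in characteristic not 2. They tested each family in the classification of all self-injective algebras of polynomial growth. We give a short proof that does not use that classification. We determine the corner algebras with one and two vertices, and then assemble them using the radical-square-zero criterion and the "norms" $aa^*$ supplied by the cellular involution.

## 1. The theorem

Throughout, $K$ is algebraically closed with $\operatorname{char}K\ne2$, and algebras are finite-dimensional. Paths compose from left to right. In the presentations below, each arrow $a$ has a reverse arrow $a^*$, each loop is fixed by $*$, and each relation is imposed together with its image under $*$.

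The *Brauer line algebra* $B(m_0,\dots,m_n)$ has arrows $a_i:i\to i+1$ for $1\le i<n$, a loop $u_1$ at $1$ and a loop $v_n$ at $n$. Put $v_i=a_ia_i^*$ and $u_{i+1}=a_i^*a_i$. The relations are $u_i^{m_{i-1}}=v_i^{m_i}$, and every path of length two that uses two different edges is zero. Here an *edge* is a pair $\{a,a^*\}$ or a loop. We count $K$ itself as a Brauer line algebra.

**Theorem.** *An indecomposable self-injective cellular algebra of polynomial growth is Morita equivalent to one of the following algebras $L$, and so has the form $fM_n(L)f$ for an idempotent $f$. Conversely, each $L$ is cellular.*

| | Arrows | Relations | dim |
|---|---|---|---|
| (1) | Brauer line | at most one $m_i>1$ | |
| (2) | loops $X,Y$ | $X^2=Y^2=0,\ XY=YX$ | 4 |
| (3) | $a:0\to1$, loop $\varepsilon$ at $0$ | $a^*a=0,\ \varepsilon^2=0,\ \varepsilon aa^*=aa^*\varepsilon$ | 10 |
| (4a) | $a:0\to1,\ b:0\to2$ | $a^*a=0,\ aa^*b=bb^*b$ | 19 |
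| (4b) | $a:1\to2,\ b:2\to3$ | $a^*a=bb^*,\ aa^*ab=0$ | 19 |
| (5) | $a:0\to1,\ b:0\to2$, loop $\varepsilon$ at $0$ | $a^*b=\varepsilon a=\varepsilon b=0,\ aa^*=\varepsilon^2=bb^*$ | 11 |
| (6) | Brauer line | two $m_i$ equal $2$, the others equal $1$ | |
| (7) $A_1(\lambda)$ | $a:0\to1,\ b:0\to2$ | $aa^*a=bb^*a,\ aa^*b=\lambda bb^*b$ | 20 |
| (7) $A_2(\lambda)$ | $a:1\to2$, loops $\alpha$ at $1$, $\eta$ at $2$ | $aa^*=\alpha^2,\ a^*a=\lambda\eta^2,\ \alpha a=a\eta$ | 12 |
| (7) $A_4$ | $a:0\to1,\ b:0\to2,\ d:0\to3$ | $aa^*+bb^*+dd^*=0,\ a^*a=b^*d=0$ | 28 |
| (7) $A_7$ | $a:1\to2,\ b:2\to3,\ d:3\to4$ | $a^*a=bb^*,\ b^*b=dd^*,\ abd=0$ | 28 |
| (7) $A_{11}$ | $a:0\to1,\ b:0\to2,\ d:2\to3$ | $a^*a=bd=0,\ aa^*b=bb^*b,\ (b^*b)^2=dd^*$ | 23 |

*Here $\lambda\in K\setminus\{0,1\}$. All these algebras are symmetric. Those in (1) have finite type, those in (2)–(6) are domestic of infinite type, and those in (7) are nondomestic of polynomial growth.*

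This is the list of [AKMW], with arrows renamed and redundant zero relations omitted.

**Previous work.** König and Xi determined the cellular Brauer tree algebras [KX1]. Ohmatsu treated symmetric algebras of finite type (see [AKMW, §3]). The theorem is due to Ariki, Kase, Miyamoto and Wada [AKMW], and theirs is the only proof I know. It starts from the classifications of representation-finite, Euclidean, tubular and nonstandard self-injective algebras, a long series of papers surveyed in [S]. It then decides cellularity family by family.

**What is new.** The proof below uses none of those classifications. It needs no tilting theory or repetitive algebras, and does not distinguish standard from nonstandard algebras. The presentations are derived from the hypotheses.

**What is quoted.** Besides the general facts stated in §§2–3, we quote the symmetry and representation types of the explicit algebras in the table, as [AKMW] does. These are classical for (1), and are in [BoS1, BoS2] for (2)–(6) and [BiS] for (7). They play no part in proving that the list is complete.

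## 2. Two tests for growth

We use four standard facts.

* Tameness and polynomial growth pass to factor algebras and to corners $eAe$.
* The separated quiver of a tame algebra is a union of Dynkin and Euclidean diagrams (see [E, Ch. I]).
* Each band of a string algebra gives a one-parameter family of indecomposables, of dimension equal to its length. Inequivalent bands, or different parameters, give non-isomorphic modules [BR].
* Over a tame algebra, all but finitely many indecomposables of each dimension satisfy $\tau M\cong M$ [CB, Theorem D].

Suppose a quiver is the double of a graph $G$ with loops. Its separated quiver is then the bipartite double cover of $G$. A Euclidean diagram is never a proper subgraph of a connected Dynkin or Euclidean diagram. This gives the first test.

**Test (G).** *For a tame algebra, a subgraph of $G$ of any of the following forms is a whole connected component, with no further edges or loops:*

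* *a line with a loop at each end, including one vertex with two loops;*
* *a vertex with a loop and two neighbours;*
* *a cycle.*

The second test is the usual two-band argument.

**Lemma 1.** *Let $C$ be a string algebra with closed walks $u,v$ such that $uv\ne vu$ and all products of copies of $u$ and $v$ are strings. Then none of the following has polynomial growth:*

* *$C$ itself;*
* *a skew group algebra $C\rtimes\mathbb Z/2$;*
* *a graded algebra whose graded modules concentrated in degrees $0,1,2$ are the $C$-modules.*

*Proof.* The words $u,v$ generate a free monoid. So there are exponentially many bands of length $O(n)$, each giving a family $M_t$.

Let $F$ be the identity, induction, or forgetting the grading, respectively. A nonzero module is a summand of $F(M)$ for at most three indecomposables $M$. For induction, this holds because $F(M)$ restricts to $M\oplus M^g$. For gradings, $F$ preserves indecomposability and identifies only shifts [GG].

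Suppose polynomially many one-parameter families cover almost all indecomposables of dimension $O(n)$ over the target algebra. For each band, one of these families has infinitely many members among the summands of the $F(M_t)$. By constructibility, almost all its members are such summands. Each family therefore serves at most three bands, a contradiction. ∎

Now let $C$ be a monomial algebra on the double of a line, possibly with a loop at either end. Assume that every path of length two using two different edges is zero. Then $C$ is a string algebra. A *right turn* at $j$ is a nonzero closed path of positive length that starts at $j$ and stays on the edge to the right of $j$. *Left turns* are defined likewise.

**Lemma 2.** *If there are a left turn at $i$ and two different right turns at vertices $\ge i$, or the mirror image of this, then Lemma 1 applies to $C$. The same holds for a cycle, with turns counted after unrolling it to an infinite line.*

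*Proof.* Give the edges alternating signs. For a turn $t$, let $w(t)$ be the walk that goes from $i$ to the base of $t$, around $t$, and back to $i$. It uses direct letters on positive edges and inverse letters on negative ones. If $l,r_1,r_2$ are the given turns, take $u=w(l)w(r_1)$ and $v=w(l)w(r_2)$. ∎

**Corollary 3.** *The following algebras do not have polynomial growth:*

1. *$K[X,Y]/(X^3,XY,Y^2)$;*
2. *the 10-dimensional algebra $A_2(1)/\mathrm{rad}^3$;*
3. *the algebras $D_1,D_2$ on the quiver of (5) whose only nonzero paths of length $\ge2$ are $\varepsilon^2$ for $D_1$, and $aa^*=bb^*$ for $D_2$.*

*Proof.* 1. Use the turns $Y,X,X^2$.

2. This is the skew group algebra of $K[X,Y]/(XY,X^3,Y^3)$ for $g:X\leftrightarrow Y$. Take $g=e_1-e_2$ and $X,Y=\alpha+\eta\pm(a+a^*)$.

3. Take a line with arrows $p:0\to m$ and $p':0'\to m$, and loops $\varepsilon,\varepsilon'$ at its ends. Let the only nonzero paths of length $\ge2$ be $\varepsilon^2,\varepsilon'^2$ for $D_1$, and $pp^*,p'p'^*$ for $D_2$. Lemma 2 applies. If $g$ is the reflection, the basic algebra of the skew group algebra is $D_1$ or $D_2$, with $a,b=p(1\pm g)/2$. ∎

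## 3. Cells

A cellular algebra $A$ has an anti-involution $*$ and a chain of $*$-stable ideals $A=J_1\supset\dots\supset J_{r+1}=0$ with
$$J_k/J_{k+1}\cong\Delta_k\otimes_K\Delta_k,\qquad a(v\otimes w)b=av\otimes b^*w,\qquad (v\otimes w)^*=w\otimes v .$$
We call the nonzero left modules $\Delta_k$, in this order, the *cells*. Each simple module carries a nondegenerate symmetric form for which $*$ is the adjoint [GL].

The reductions in this section are essentially those of König and Xi [KX2, KX3]. We include their short proofs.

Orthogonal projection onto an anisotropic line in a simple module gives a $*$-fixed primitive idempotent of $A/\operatorname{rad}A$. Choose one for each simple module. These lift successively to orthogonal $*$-fixed idempotents $e_i$, because an idempotent lift can be taken to be a polynomial in a $*$-fixed preimage. Replacing $A$ by $eAe$ and $\Delta_k$ by $e\Delta_k$, where $e=\sum e_i$, we may assume that $A$ is basic. Put
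$$A_{ij}=e_iAe_j,\qquad c_{ij}=\dim A_{ij},\qquad R_i=A_{ii},\qquad \mathfrak m_i=\operatorname{rad}R_i .$$

A cell $\Delta$ *contains* $i$ if $e_i\Delta\neq0$. The module $Ae_i$ is filtered by the $\Delta_k^{\oplus d_{ki}}$, where $d_{ki}=\dim e_i\Delta_k$. So the first cell containing $i$ has $d_{ki}=1$, and its top is the simple module at $i$. Hence $D=(d_{ki})$ has independent columns, and the Cartan matrix $(c_{ij})=D^TD$ is positive definite.

**From now on $A$ is also indecomposable, self-injective and of polynomial growth.**

Since the Cartan matrix is symmetric and nonsingular, comparing dimension vectors shows that $Ae_i$ is the injective hull of its own top. Thus $A$ and all its corners are weakly symmetric. The last cell containing $i$ embeds in $Ae_i$, so its socle is the simple module at $i$. Therefore:

**(F)** *Distinct vertices have distinct first cells and distinct last cells.*

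Let $\omega_i$ span the socle of $R_i$. It is killed by $\operatorname{rad}A$ on both sides, and weak symmetry gives:

**(S)** *If $0\ne b\in A_{ij}$, then $\omega_i\in bA_{ji}$ and $\omega_j\in A_{ji}b$.*

Because of $*$, the quiver of every corner is the double of a graph, so (G) applies to every corner.

## 4. One vertex

The first half of the next proof is in the spirit of Ringel's work on local algebras [R].

**Lemma 4.** *Each $R_i$ is isomorphic to $K[t]/(t^n)$ or $K[X,Y]/(X^2,Y^2)$, and $*$ is the identity on $R_i$. All $d_{ki}$ are at most $1$, so $c_{ij}$ is the number of cells containing both $i$ and $j$.*

*Proof.* Write $\mathfrak m=\mathfrak m_i$ and $V=\mathfrak m/\mathfrak m^2$. By (G), $\dim V\le2$. If $\dim V\le1$, then $R_i$ is uniserial.

Suppose $\dim V=2$. View the dual $W$ of $\mathfrak m^2/\mathfrak m^3$ as a subspace of $V^\vee\otimes V^\vee$, the space of $2\times2$ matrices. It is nonzero because the socle is simple. By Corollary 3(1), it contains no $f\otimes f\neq0$.

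Nor does $W$ contain $f\otimes g$ and $f'\otimes g'$ with $\{f,f'\}$ and $\{g,g'\}$ both bases. These would define a graded factor algebra $K\oplus V\oplus K^2$. Its graded modules in degrees $0,1,2$ are the representations of $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$, with arrows $p,q$ and then $p',q'$, subject to $pq'=qp'=0$. Lemma 1 applies with $u=pq^{-1}$ and $v=pp'q'^{-1}q^{-1}$.

So the quadratic form $\det$ has rank at most one on $W$, which forces $\dim W\le2$. We show that $\mathfrak m^3=0$.

* Suppose $W=KT$. A nonzero functional on $\mathfrak m^3/\mathfrak m^4$ would have the form $T\otimes h=h'\otimes T$. This makes $T$ proportional to $h'\otimes h'$, which is excluded.
* Suppose $\dim W=2$. Some nonzero $f\otimes g\in W$ is $\det$-orthogonal to $W$, so $W\subset f\otimes V^\vee+V^\vee\otimes g$. As $W$ contains no tensor square, $f,g$ are independent and, after scaling, $W=\langle f\otimes g,\ f\otimes f+g\otimes g\rangle$. Thus suitable generators satisfy $YX\equiv0$ and $X^2\equiv Y^2$ modulo $\mathfrak m^3$. These relations put every cubic monomial in $\mathfrak m^4$.

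Hence $\mathfrak m^2=K\omega_i$ and $\dim R_i=4$.

In the uniserial case each layer $e_i\Delta_k\otimes e_i\Delta_k$ is a uniserial left module, so $d_{ki}\le1$. In the other case $\sum_kd_{ki}^2=4$ and one term is $1$, so again $d_{ki}\le1$. Thus $*$ acts trivially on every layer of $R_i$. A unipotent involution is the identity, so $*$ fixes $R_i$ and $R_i$ is commutative.

In the 4-dimensional case, multiplication is now a nondegenerate symmetric form $V\times V\to K\omega_i$. Take $X,Y$ on its two isotropic lines. ∎

Call $i$ a *square vertex* if $R_i\cong K[X,Y]/(X^2,Y^2)$. Call $bb^*\in R_i$ the *norm* of $b\in A_{ij}$. Replacing $b$ by $ub$, with $u\in R_i$ a unit, multiplies the norm by $u^2$. Every unit of $R_i$ is a square, so **a norm can be rescaled by any unit**.

## 5. Two vertices

Distinct vertices $i,j$ are *neighbours* if $c_{ij}>0$. The pair is *thin* if $c_{ij}=1$ and *thick* if $c_{ij}\ge2$. For a thin pair, $\mathfrak m_i$ and $\mathfrak m_j$ kill $A_{ij}$, and by (S) the norm of a nonzero element spans $K\omega_i$.

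**Lemma 5.** *For neighbours $i,j$, the bimodule $A_{ij}$ is uniserial. If $a$ generates it, then $A_{ij}=R_ia$ or $A_{ij}=aR_j$.*

*Proof.* For $0\ne b\in A_{ij}$, the indecomposable module $M_b=e_iA/bA$ fits into an exact sequence
$$0\to\Omega^2M_b\to e_jA\to e_iA\to M_b\to0 .$$
By weak symmetry, $\tau M_b$ and $\Omega^2M_b$ have the same dimension vector. The Cartan matrix is nonsingular, so $\tau M_b\not\cong M_b$. By [CB], the $M_b$ form only finitely many isomorphism classes.

If $M_b\cong M_{b'}$, then $ubA=b'A$ for a unit $u\in R_i$, and so $R_ibR_j=R_ib'R_j$. Thus $A_{ij}$ has finitely many cyclic sub-bimodules. As $K$ is infinite, its radical layers are one-dimensional.

The commutative algebra $R_i\otimes R_j$ therefore acts through a quotient $K[t]/(t^{c_{ij}})$. One of $R_i,R_j$ must map onto this quotient. ∎

This lets us read off the graph of the corner on a vertex set $X$.

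* The number of loops at $i$ is $\dim\mathfrak m_i/(\mathfrak m_i^2+\sum_{j\in X\setminus i}A_{ij}A_{ji})$.
* Neighbours $i,j$ are joined by one edge, unless $A_{ik}A_{kj}=A_{ij}$ for a third vertex $k\in X$. In that case they are not joined.

In particular, by (G), **a square vertex has no thin neighbour**.

Now work in the corner on two neighbours $1,2$. Let $a$ generate $A_{12}$, and put $x=aa^*$, $y=a^*a$, $c=c_{12}$. By (G), each vertex has at most one loop. We need two observations.

**(L)** *If there are loops $\alpha$ at $1$ and $\eta$ at $2$, then $\alpha^2$ and $x$ span the same subspace modulo $\mathrm{rad}^3$. So do $\eta^2$ and $y$.*

Otherwise one of these paths survives when we kill $\mathrm{rad}^3$ and all other paths of length two. Together with $\alpha$ and $\eta$, it supplies the three turns of Lemma 2.

**(N)** *If $A_{12}=R_1a$, then $ra\mapsto rx$ is an isomorphism from $A_{12}$ onto $A_{12}A_{21}=R_1x$. Also $e_1\mathrm{rad}^3e_1\subset\mathfrak m_1^3+\mathfrak m_1x$.*

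The first claim follows from (S), and the second from $a\mathfrak m_2\subset\mathfrak m_1a$.

**Proposition 6.** *Up to interchanging $1$ and $2$, a thick pair has one of three types.*

* ***Type I.*** *$R_1=K[x]/(x^{c+1})$, $R_2=K[y]/(y^{c+1})$, and $A_{12}=R_1a=aR_2$.*
* ***Type II.*** *Vertex $1$ is square, $c=2$, $A_{12}=R_1a$ and $x\notin\mathfrak m_1^2$. If $x^2\ne0$, then $R_2=K[y]/(y^3)$. If $x^2=0$, then $c_{22}=2$ and $a$ can be chosen with $y=0$.*
* ***Type III.*** *The corner is $A_2(\lambda)$ with $\lambda\neq0,1$. Here $c=2$, both $R_i$ are uniserial of dimension $4$, and no choice of generators satisfies the relations with $\lambda=1$.*

*Proof.* We may assume $A_{12}=R_1a$.

**Step 1: vertex $1$ is square.** By (N), $\dim R_1x=c\geq2$, so $c=2$ and $x\notin\mathfrak m_1^2$. There is a loop at $1$, so by (L) and (N) there is none at $2$. Hence
$$\mathfrak m_2=a^*R_1a=Ky+a^*\mathfrak m_1a=Ky+K\omega_2 .$$
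By (S) and (N), $y^2=a^*xa$ is nonzero exactly when $x^2\ne0$. If $y^2=0$, then $y\in K\omega_2$. Replacing $a$ by $(1+r)a$ for a suitable $r\in\mathfrak m_1$ then makes $y=0$. This is type II.

**Step 2: if $R_1=K[t]/(t^n)$, then also $A_{12}=aR_2$.** Suppose not. Then
$$a\mathfrak m_2\subset t^2A_{12}.\tag{$\dagger$}$$
In particular $a^*t^{c-2}a$ and $a^*t^{c-1}a$ are killed by $\mathfrak m_2$, so they lie in $K\omega_2$.

Say that an element *belongs to* $\Delta_k$ if it lies in $J_k\setminus J_{k+1}$. Let $E_0,\dots,E_{c-1}$ be the cells containing both vertices, in order. Then $t^qa$ and $a^*t^q$ belong to $E_q$. So do some $t^{p_q}\in R_1$ and some $z_q\in R_2$, where $p_0<p_1<\cdots$. Left multiplication acts in the same way on all columns of $E_q\otimes E_q$. Hence:

* $az_q$ belongs to $E_q$ if and only if $aa^*t^q$ does;
* $a^*t^{p_q}$ belongs to $E_q$ if and only if $a^*t^qa$ does.

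Suppose $E_0$ is the first cell of $2$. We may take $z_0=e_2$, so $x$ belongs to $E_0$ and has valuation $p_0$. The nonzero element $xt=a(a^*t)$ has valuation $p_0+1$ and lies in the ideal of the chain that starts at $E_1$. So it belongs to $E_1$. Then $az_1$ belongs to $E_1$, contradicting $(\dagger)$.

Suppose $E_{c-1}$ is the last cell of $2$. The element $a^*t^{c-1}a$ is nonzero by (S), so it belongs to $E_{c-1}$. Hence $p_{c-1}=c-1$, and so $p_{c-2}=c-2$. Then $a^*t^{c-2}a$ belongs to $E_{c-2}$. This is impossible, since it lies in $K\omega_2$.

Therefore $c_{22}\ge c+2$. The ideal $A_{21}A_{12}$ is spanned by the $a^*t^qa$, so it has dimension at most $c-1$ and codimension at least $3$. Thus there is a loop $\eta$ at $2$ with $\eta^2\notin A_{21}A_{12}+(\eta^3)$. Also $xa=ay$ and $(\dagger)$ give $x\in(t^2)$, so there is a loop at $1$. This contradicts (L).

**Step 3.** By Steps 1 and 2, we may assume that both $R_i$ are uniserial and $A_{12}=R_1a=aR_2$. Since $xa=ay$, the element $x$ generates $\mathfrak m_1$ if and only if $y$ generates $\mathfrak m_2$. If they do, (N) gives type I.

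Otherwise there are loops $\alpha,\eta$ generating $\mathfrak m_1,\mathfrak m_2$. By (L) and (N), both $x$ and $y$ have valuation $2$, and $\dim R_i=c+2$. Choose $\eta$ with $\alpha a=a\eta$, and rescale $a$ so that $x=\alpha^2$. Write $y=u\eta^2$, where the unit $u$ has constant term $\lambda$.

If $\lambda=1$, the corner modulo $\mathrm{rad}^3$ is the 10-dimensional algebra of Corollary 3(2). So $\lambda\ne1$. Now $xa=ay$ reads $a\eta^2(1-u)=0$, whence $a\eta^2=0$ and $c=2$. Adding a multiple of $\eta^2$ to $\eta$ makes $y=\lambda\eta^2$ and preserves $\alpha a=a\eta$. This is type III. ∎

The norm of $ra$ is $r^2x$. So the nonzero norms of elements of $A_{ij}$ are restricted as follows.

| Pair $\{i,j\}$ | Nonzero norms in $R_i$ |
|---|---|
| thin | lie in $K\omega_i$ |
| type I | have odd valuation |
| type II, with $i$ square | lie outside $\mathfrak m_i^2$ |
| type III | have valuation $2$ |

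## 6. Three vertices

**Lemma 7.** *If $A$ has a pair $\{i,j\}$ of type III, then it has no other vertex.*

*Proof.* Otherwise some $k$ is a neighbour of $i$ or $j$. Neither $\{i,k\}$ nor $\{j,k\}$ has type II.

Suppose neither has type I. Then the loops at $i$ and $j$ survive in the corner on $\{i,j,k\}$. Norms of elements of $A_{kj}$ kill $A_{ik}$, so a product $bb'$ with $b\in A_{ik}$ and $b'\in A_{kj}$ has norm zero. Hence the edge between $i$ and $j$ also survives. This contradicts (G).

So say $\{k,i\}$ has type I, with generator $b\in A_{ki}$. Put $\alpha=b^*b$, and choose $a\in A_{ij}$ with $aa^*=\alpha^2$. The norm of $ba$ is $(bb^*)^3\ne0$. Thus $\{k,j\}$ is thin or of type I.

If it is thin, it violates (L), since $R_k$ and $R_j$ are uniserial of dimension $4$. If it has type I, choose a generator $d\in A_{kj}$ with $dd^*=bb^*$. Then $p=b^*d$ and $\eta=d^*d$ satisfy $pp^*=\alpha^2$, $p^*p=\eta^2$ and $\alpha p=p\eta$. These are the forbidden relations with $\lambda=1$. ∎

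**From now on, all thick pairs have type I or II.**

**Lemma 8.** *Let $i,j,k$ be distinct.*

1. *The condition $A_{ij}A_{jk}\neq0$ is symmetric in $i,j,k$. It implies that at least two of the three pairs are thick.*
2. *If $\{i,k\}$ is thin and $c_{ii},c_{kk}\ge3$, then $i$ has no other thin neighbour.*
3. *If $j$ is not square and has thick neighbours $i$ and $k$, then both pairs have type I with $c=2$, and $\{i,k\}$ is thin.*

*Proof.* 1. By (S), the condition is equivalent both to $A_{ij}A_{jk}A_{ki}\neq0$ and to $A_{ki}A_{ij}A_{jk}\ne0$. Together with $*$, this gives the symmetry. Suppose $c_{ik},c_{jk}\le1$. For $b\in A_{ij}$ and $d\in A_{jk}$, the norm of $bd$ lies in $Kb\omega_jb^*=0$. Hence $bd=0$.

2. Let $l$ be another thin neighbour. By part 1, any two neighbours among $i,k,l$ are joined in the corner on these vertices. There is a loop at $i$. Either $k$ is joined to $l$, or there is a loop at $k$. Both contradict (G).

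3. If $c_{jj}=2$, then $i,k$ are square and lie in both cells of $j$. They would form a thick pair of square vertices, contrary to Proposition 6.

So $c_{jj}\geq3$, and we can choose generators $a\in A_{ij}$ and $b\in A_{jk}$ with $a^*a=bb^*$. The norm of $ab$ is $(aa^*)^2$, a nonzero element of $\mathfrak m_i^2$. A square vertex has no thin neighbour, so the table of norms shows that $i$ is not square. Likewise $k$ is not square.

The norm of $ab$ therefore has valuation $2$. So $\{i,k\}$ is thin, $(aa^*)^2$ spans $K\omega_i$, and $c=2$. ∎

## 7. Completeness of the list

If $A$ has one vertex, Lemma 4 gives (1) or (2). Assume it has at least two.

To identify $A$ with an algebra $L$ other than a Brauer line, we find generators of $A$ satisfying the relations of $L$. In each case $\sum c_{ij}$ equals the dimension in the table of §1. Section 8 gives a spanning set of $L$ of that size, so the surjection $L\to A$ is an isomorphism.

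### Case 1: some non-square vertex has two thick neighbours

Let $X$ be its component in the graph of thick pairs. By Lemma 8(3), all thick pairs in $X$ have type I with $c=2$. Also, the ends of every thick path $i-j-k$ in $X$ form a thin pair.

For such a path, Lemma 8(2) shows that all neighbours of $i$ and $k$ lie in $X$. Of the three cells containing $j$, two contain $i$, two contain $k$, and only one contains both. So each of them contains $i$ or $k$, and all neighbours of $j$ lie in $X$ too. Every vertex of $X$ is on such a path, so $X$ is the whole vertex set.

By Lemma 8(2), no vertex has two thin neighbours. So the graph of thick pairs is a line with three or four vertices, or a 4-cycle. The 4-cycle has circulant Cartan matrix with first row $(3,2,1,2)$, which is singular. In the line with four vertices, the two ends are not neighbours.

Rescale the generators along the line so that $a^*a=bb^*$ and, if there is a fourth vertex, $b^*b=dd^*$. For three vertices, $aa^*ab=0$ because $\{1,3\}$ is thin. For four, $abd\in A_{14}=0$. We obtain **(4b)** and **$A_7$**.

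### The neighbours of a square vertex

Assume from now on that Case 1 does not occur. Let $0$ be a square vertex with neighbours $1,\dots,r$. Choose generators $a_j\in A_{0j}$ and put $x_j=a_ja_j^*$. The $x_j$ give nonzero vectors in the nondegenerate quadratic plane $V=\mathfrak m_0/\mathfrak m_0^2$.

The only thick neighbour of $j$ is $0$. So for $j\ne k$, an element of $A_{jk}$ is nonzero exactly when its norm is. For $s\in R_0$, the norm of $a_j^*sa_k$ is $a_j^*s^2x_ka_j$. Hence
$$A_{j0}A_{0k}=Ka_j^*a_k,\qquad a_j^*a_k\ne0\iff x_jx_k\ne0.\tag{$\ddagger$}$$

*At most one $x_j$ is isotropic.* Indeed, if $x_j^2=0$, then both cells containing $j$ contain $0$. By (F), they are the middle two of the four cells containing $0$. Two such vertices would have the same first cell.

Let $G'$ be the graph of the corner obtained by omitting $0$. By Lemma 8(1), each $j\in\{1,\dots,r\}$ is joined in $G'$ to all its remaining neighbours. It has a loop exactly when $x_j^2\ne0$. A component of $G'$ containing $1,\dots,r$ contains every vertex except $0$, since $A$ is indecomposable.

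We write $a,b,d$ for $a_1,a_2,a_3$.

### Case 2: at some square vertex, $x_1^2$, $x_2^2$ and $x_1x_2$ are all nonzero

By (G), $\{1,2\}$ is a component of $G'$.

Suppose $x_1,x_2$ are proportional in $V$. Rescale so that $x_1=x_2$. In the corner on $\{0,1,2\}$, kill $\mathfrak m_0^2$ and all paths of length $\geq2$ other than those from $0$ to $0$. The result is $D_2$, contrary to Corollary 3.

So $x_1,x_2$ span $V$. A third $x_j$ would be non-orthogonal to one of them, so $(\ddagger)$ gives $r=2$. Thus $A$ has three vertices.

Scale $b$ so that $x_1^2=x_1x_2$, and write $x_1x_2=\lambda x_2^2$. Then $\lambda\ne0$, and $\lambda\ne1$ because the form is nondegenerate. By (N), $(x_1-x_2)a=0$ and $(x_1-\lambda x_2)b=0$. This is **$A_1(\lambda)$**.

### Case 3: Case 2 does not occur, and at some square vertex $x_1^2=0$

Choose $a$ with $a^*a=0$. The vectors $x_2,\dots,x_r$ are anisotropic and pairwise orthogonal, so $r\le3$. None of them is orthogonal to $x_1$. Both cells containing $1$ contain $0$. Hence the neighbours of $1$ in $G'$ are exactly $2,\dots,r$.

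* **$r=1$.** There are two vertices. Take $\varepsilon$ on the other isotropic line of $V$. This gives **(3)**.

* **$r=2$.** Scale $b$ so that $x_1x_2=x_2^2$. By (N), $aa^*b=bb^*b$. If there is no further vertex, we get **(4a)**. Otherwise vertex $2$, which has a loop in $G'$, has a second thin neighbour $3$. By (G), there are no more vertices and $c_{33}=2$. Choose $d\in A_{23}$ with $dd^*=(b^*b)^2$. Since $bd\in A_{03}=0$, we get **$A_{11}$**.

* **$r=3$.** In $G'$, the line $2-1-3$ has a loop at each end. By (G), there are no more vertices and $c_{23}=0$, so $b^*d=0$. We have $x_1=ux_2+vx_3$ with $u,v\in R_0$. Both are units because $x_1$ is isotropic. Rescaling $b$ and $d$ gives $x_1+x_2+x_3=0$. This is **$A_4$**.

### Case 4: at every square vertex, the $x_j$ are anisotropic and pairwise orthogonal

By Lemma 8(1) and $(\ddagger)$, $A_{ij}A_{jk}=0$ for all distinct $i,j,k$. So all neighbours are joined in the graph $G$ of $A$. Each vertex $i$ is of one of three kinds.

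* (a) It is square. It has two thick neighbours and no loop, or one thick neighbour and a loop $\varepsilon$. We choose $\varepsilon$ orthogonal to $x_1$, so that $\varepsilon a_1=0$ and $\varepsilon^2\neq0$.
* (b) It is not square and has one thick neighbour $j$. Then $c_{ii}=c_{ij}+1$ and there is no loop.
* (c) It has only thin neighbours. It has a loop generating $\mathfrak m_i$ if $c_{ii}\ge3$, and no loop if $c_{ii}=2$.

Thus every path of length two using two different edges is zero. If $G$ is a line or a cycle, $A/\operatorname{soc}A$ is a monomial algebra of the kind considered in Lemma 2.

*Suppose $G$ contains a cycle.* By (G), it is that cycle. A thick edge would give infinitely many left and right turns after unrolling. So all edges are thin and all $c_{ii}=2$. By (F), the very first cell contains a single vertex $i$. The other cell containing $i$ then contains both its neighbours. It is a first or last cell for each of three vertices, contradicting (F).

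*Suppose some vertex has a loop $\varepsilon$ and two neighbours.* By (G), the quiver is that of (5), and all three vertices are of kind (c). Scale so that $aa^*=bb^*=\varepsilon^m$, where $m\ge2$. If $m\ge3$, then $D_1$ is a factor algebra of $A$. So $m=2$, and we get **(5)**.

*Suppose neither occurs.* Two neighbours of $i$ never share a cell, so $\sum_{j\ne i}c_{ij}\le c_{ii}$. By (a)–(c), every vertex then meets at most two edges, counting loops. So $G$ is a line.

At an end without a loop, use $\omega_i$ as a redundant loop of multiplicity $1$. Rescaling from left to right gives the relations of $B(m_0,\dots,m_n)$, with $m_i=c_{i,i+1}$ for $0<i<n$. The resulting surjection onto $A$ is injective on the socle, so it is an isomorphism.

Modulo the socle, an edge of multiplicity $m_i$ has $m_i-1$ turns at each of its endpoints. If at least two $m_i$ exceed $1$, Lemma 2 therefore forces $\sum(m_i-1)=2$. We obtain **(1)** or **(6)**.

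This proves that the list is complete.

## 8. Cellular bases

The bases below are adapted from [KX1] and [AKMW]. For $z=z^*\in e_iLe_i$, let $(z;p_1,\dots,p_s)$ denote the block of elements $p^*zq$ with $p,q\in\{e_i,p_1,\dots,p_s\}$.

| $L$ | Blocks, in order |
|---|---|
| Brauer lines, including (2) $=B(2,2)$ | $(u_1^q)_{0\le q<m_0}$; then $(u_{i+1}^q;a_i^*)_{0\le q<m_i}$ for $i=1,\dots,n-1$; then $(v_n^q)_{1\le q\le m_n}$ |
| (3) | $(e_0),\ (e_1;a^*),\ (\varepsilon;a),\ (\varepsilon aa^*)$ |
| (4a) | $(e_0),\ (e_1;a^*),\ (e_2;b^*,b^*a),\ (b^*b;b^*),\ ((b^*b)^2)$ |
| (4b) | $(e_1),\ (e_2;a^*),\ (e_3;b^*,b^*a^*),\ (b^*b;b^*),\ ((b^*b)^2)$ |
| (5) | $(e_1),\ (e_0;a),\ (\varepsilon),\ (e_2;b^*),\ (b^*b)$ |
| $A_1(\lambda)$, with $x=aa^*$, $y=bb^*$ | $(e_1),\ (e_2),\ (e_0;a,b),\ (x-\lambda y;a),\ (x-y;b),\ (x^2)$ |
| $A_2(\lambda)$ | $(e_1),\ (e_2),\ \begin{pmatrix}\alpha&a\\a^*&\eta\end{pmatrix},\ \begin{pmatrix}\alpha^2&\alpha a\\a^*\alpha&\eta^2\end{pmatrix},\ (\alpha^3),\ (\eta^3)$ |
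| $A_4$ | $(e_2),\ (e_0;b),\ (e_1;a^*,a^*b),\ (e_3;d^*,d^*a),\ (d^*d;d^*),\ ((d^*d)^2)$ |
| $A_7$ | $(e_1),\ (e_2;a^*),\ (e_3;b^*,b^*a^*),\ (e_4;d^*,d^*b^*),\ (d^*d;d^*),\ ((d^*d)^2)$ |
| $A_{11}$ | $(e_0),\ (e_1;a^*),\ (e_2;b^*,b^*a),\ (b^*b;b^*),\ (e_3;d^*),\ (d^*d)$ |

**Spanning and the cell axiom.** In each block, the defining relations show that $zq$ times an arrow lies in the span of the elements $zq'$ and the later blocks. For $A_1(\lambda)$ this uses $x^2=xy=yx=\lambda y^2$. These identities give $x^2a=\lambda x^2a$ and $x^2b=\lambda x^2b$, so both products vanish. For $A_2(\lambda)$ we similarly have $\alpha^2a=\lambda\alpha^2a=0$, and every arrow sends each block into the span of the later ones.

By descending induction, each final segment of blocks spans a $*$-stable ideal, and the cellular multiplication rule holds. The whole list contains every $e_i$, so it spans $L$. This is all that §7 used.

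**Independence.** For Brauer lines, the list is the usual path basis. For the other algebras, give the arrows degree $1$, except that $\varepsilon$ in (3) and $d,d^*$ in $A_{11}$ have degree $2$. The relations are homogeneous. The listed elements of degree at most $2$ are independent, as one reads off from the relations of degree $2$. This settles (5).

Since $L$ is indecomposable and symmetric, its socle is its top homogeneous part $L_N$, and $\dim L_k=\dim L_{N-k}$. In the remaining cases $L_2$ is not the socle: it contains a nonzero non-closed path or two independent closed paths at one vertex. So $N>2$.

The spanning sets now give $N=3$ for $A_2(\lambda)$. For the others they give $N=4$, because closed paths have even degree. Each list has equally many elements in degrees $k$ and $N-k$, so it is a basis.

Thus every $L$ is cellular, and the theorem is proved. ∎
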